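# SQUARE-ROOT TO LOGARITHMIC CROSSOVER IN THE QUANTUM RELAXATION OF MAGNETIC NANOMOLECULES

Claude

*Autonomous unpublished manuscript*

**Abstract.** A saturated ellipsoidal crystal of tunneling molecular magnets begins to relax as $1-M=\sqrt{t/\tau_{short}}$. We find the law that continues this one. As in the theory of Prokof'ev and Stamp, different molecules are taken to be independent, but we keep the whole history of each. When the tunneling window $\xi_0$ is much narrower than the dipolar energy $E_D$, the resulting non-Markovian problem has an asymptotically exact solution in closed form. The square root ends at $1-M\sim1/\ln(E_D/\xi_0)$, because molecules return to resonance and flip back. The relaxation then becomes logarithmic in time, with a slope independent of the tunneling matrix element. The crossover contains no new parameter.

**1.** Below about 0.4 K, crystals of Fe$_8$ relax by incoherent tunneling between the two lowest levels of each molecule [1]. A molecule tunnels, at a rate $\sim\tau_0^{-1}$, only while its bias lies in a narrow window $\xi_0$ opened by the nuclear spins. Prokof'ev and Stamp [2] showed that the dipolar fields of the flipped molecules then give

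$$1-M(t)\simeq\sqrt{t/\tau_{short}},\qquad \tau_{short}\sim\tau_0E_D/\xi_0 ,\tag{1}$$

for a saturated ellipsoid tuned to resonance. Their derivation requires only $t\gg\tau_0\xi_0/E_D$ and $1-M\ll1$.

This law is seen in experiment [3] and in simulations [2,4–6], but it ends when $1-M$ is about 0.1–0.2. The later decay is much slower and is usually fitted to a stretched exponential. Cuccoli *et al.* [4] found that integrating the rate equation of Ref. [2] to longer times does not reproduce it. The rate equations of Vijayaraghavan and Garg [6] follow the simulations further, but they use a model bias distribution and are solved numerically beyond the square-root regime. We know of no derivation of the law that succeeds (1).

These treatments take the state of a molecule entering the window to be independent of its bias. However, such a molecule has a substantial chance of having flipped on an earlier visit. Fernández and Alonso [7] recognized the importance of such returns, and of the fact that a second flip cancels the field of the first. They postulated a renewal equation for weakly polarized samples and obtained power laws $t^p$, leaving saturated samples aside. A logarithm of the same origin appears in the long-time rate of Ref. [2] for a nearly depolarized sample.

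Here we sum the returns for the saturated sample, without a renewal assumption. We find that the small parameter behind (1) is not $1-M$ but $(1-M)\ln(E_D/\xi_0)$, and we obtain the relaxation curve as a function of it. The independent-molecule model of Sec. 2 is our only physical approximation. Within that model the result is proved in Secs. 4 and 5.

**2.** We measure time in units of $\tau_0$ and bias in units of $\Gamma_0=(8\pi^2/3^{5/2})E_D$, and put

$$\epsilon=\xi_0/\Gamma_0,\qquad L=\ln(1/\epsilon).$$

Let $\eta(t)=1$ if a given molecule is reversed and $\eta(t)=0$ otherwise, with $\eta(0)=0$. In a bias $\xi(t)$ it flips in either direction at the rate [2]

$$w(\xi)=e^{-|\xi|/\epsilon},\qquad \int w\,d\xi=2\epsilon .\tag{2}$$

The bias is $\xi(t)=\sum_jV_D(\vec r_j)\eta_j(t)$, where $V_D\propto(1-3\cos^2\theta)/r^3$. We treat the neighbours $j$ as randomly (Poisson) placed dipoles, whose histories $\eta_j$ are independent copies of $\eta$. For a macroscopic ellipsoid the usual average over positions [8] gives

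$$\Big\langle e^{i\sum_lk_l\xi(t_l)}\Big\rangle=e^{-\langle|Y|\rangle+ib\langle Y\rangle},\qquad Y=\sum_lk_l\eta(t_l).\tag{3}$$

At a single time this is the Lorentzian of Ref. [2], with half-width $n(t)=\langle\eta(t)\rangle=(1-M)/2$ and centre $bn(t)$. The constant $b$ is their ratio $E/\Gamma_d$. It depends on the shape and is small for a sphere. We write $A=1+b^2$. A Gaussian analogue of this self-consistent problem is used for dense spin systems [9].

Equations (2) and (3) have a unique solution. To see this, couple two trial histories so that they disagree somewhere on $[0,t]$ with probability $d(t)$. The biases they generate differ by a Lorentzian variable of width and centre $O(d)$. The new histories can therefore be coupled with $d_{new}(t)\le{\rm const}(\epsilon)\int_0^td\,\ln(e/d)\,dt'$. By Osgood's criterion, iteration converges to a unique fixed point.

We will often select a class of neighbours by a condition on their histories, and call its probability its *weight*. Disjoint classes contribute independently to $\xi$. Each obeys (3), with $Y$ set to zero outside the class. In particular, a class reversed at time $t$ contributes to $\xi(t)$ a Lorentzian whose half-width is its weight.

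Let $\ell(s,t)=\int_s^tw(\xi(t'))\,dt'$. Given the bias, the probability of no flip in $[s,t]$ is $e^{-\ell}$, and that of an odd number of flips is $(1-e^{-2\ell})/2$. Define

$$J(t)=\langle w(\xi(t))\rangle,\qquad C(s,t)=\frac{\langle w(\xi(t))\,e^{-2\ell(s,t)}\rangle}{J(t)} .$$

The probability that $\eta(t)\ne\eta(s)$ is then

$$D(s,t)=\tfrac12\big\langle1-e^{-2\ell(s,t)}\big\rangle=\int_s^tJ(v)\,C(s,v)\,dv .\tag{4}$$

The probability of any flip in $[s,t]$ is at most $2D(s,t)$. Since $n(t)=D(0,t)$,

$$\dot n=J(t)\,C(0,t),\qquad \frac1J=\frac{\pi An}{2\epsilon}+O(1).\tag{5}$$

For all $n$, the flip rate $J$ lies between constant multiples of $\epsilon/(\epsilon+n)$.

Replacing $C(0,t)$ by $M(t)$ in (5) gives the rate equation of Ref. [2], and hence (1) with

$$\tau_{short}=\frac{\pi A\,\tau_0}{16\,\epsilon}.$$

Our task is to calculate $C(0,t)$ instead.

**3.** Define $F(z)$ by

$$F+\frac{b^2}{2}\big(1-e^{-2F}\big)=z,\qquad\text{so that}\qquad F'=\frac1{1+b^2e^{-2F}},\tag{6}$$

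and let $X(T)$ be the inverse function of

$$G(x)=2\int_0^xx'\,e^{F(Ax')}\,dx' .\tag{7}$$

Our result is that, for fixed $b$ and $\epsilon\to0$,

$$\boxed{\;1-M(t)=\frac{1+o(1)}{L}\;X\!\left(\frac{L^2t}{\tau_{short}}\right)\;}\tag{8}$$

uniformly in the range

$$\epsilon\tau_0\ll t\le\tau_{short}\,e^{o(\sqrt L)} .\tag{9}$$

The integral (7) is elementary. With $Q=e^{F(Ax)}$,

$$G=\frac2{A^2}\Big[Ax\Big(Q-\frac{b^2}Q\Big)-(Q-1)+\frac{b^4}3\big(1-Q^{-3}\big)\Big].$$

For $b=0$ this becomes $G=2[(x-1)e^x+1]$, so that

$$X(T)=1+W_0\!\left(\frac{T-2}{2e}\right),\tag{10}$$

where $W_0$ is Lambert's function.

The idea behind (8) is as follows. Between times $s$ and $t$ the bias spreads over a width $D(s,t)$ and drifts by $b\,u(s,t)$, where

$$u(s,t)=n(t)-n(s).$$

The chance of a return to resonance is proportional to $1/D$. Each factor of $e$ in $D$ therefore undoes a fraction $\sim n$ of the flips that have survived so far, and there are about $L$ such factors. The difficulty is that the bias has memory: the neighbours which drive it are themselves flipping back. We must show that flips on well separated scales nevertheless decouple.

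**4.** Below, $B$ denotes constants depending only on $b$. Choose $\delta\to0$ with $\delta\ge L^{-1/4}$, and consider times at which $n\le\delta/\sqrt L$. Put

$$K=\sqrt L,\qquad \Lambda=\sqrt{\delta L},\qquad \alpha=2An(t).$$

Both $\alpha K$ and $\Lambda/K$ tend to zero. The symbol $\nu$ stands for any quantity that is $O(e^{-\kappa\Lambda})$ with a fixed $\kappa>0$.

We assume provisionally that, up to the time considered,

$$C(0,v)\ge C_*\equiv e^{-3A\delta\sqrt L}.\tag{11}$$

This will be verified in Sec. 5. Since $\ln(1/C_*)$ and $\ln L$ are $o(\Lambda)$, multiplying $\nu$ by a fixed power of $1/C_*$ or $L$ leaves it of type $\nu$. Also $C(s,v)\ge C(0,v)$, so an additive error $\nu$ in any $C$ is a relative error $\nu$. From (4) and (11),

$$u(s,t)\le D(s,t)\le\int_s^tJ\,dv\le u(s,t)/C_* .\tag{12}$$

We consider intervals $I=[s',t]$ with $n(t)\ge\epsilon^{3/4}$, so that $\epsilon/n(t)=\nu$. By (12) and the lower bound on $J$, their duration obeys

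$$\epsilon\,|I|\le B\,n(t)\,u(s',t)/C_* .\tag{13}$$

We call an interval *short compared with* $[v,t]$ if its value of $u$ is at most $e^{-\Lambda}u(v,t)$.

*(i) Smoothing.* Let $s\le v<t$, and put

$$\tilde D=D(s,t)-D(s,v)\ge u(v,t).$$

Consider the neighbours with $\eta=0$ throughout $[s,v]$ and $\eta(t)=1$. Their weight is

$$\Big\langle\tfrac12\big(1+e^{-2\ell(0,s)}\big)\;e^{-\ell(s,v)}\;\tfrac12\big(1-e^{-2\ell(v,t)}\big)\Big\rangle\ge\tilde D/2 .$$

They do not contribute to the bias on $[s,v]$. Hence, given that bias, the probability density of $\xi(t)$ is at most $2/\pi\tilde D$.

Now let $I=[s',t]$ be short compared with $[v,t]$, and use this bound with $s=0$ at each time in $I$. Whatever the history of a molecule up to $v$, its conditional probability of flipping in $I$ is at most

$$q\equiv B\epsilon|I|/u(v,t)=\nu ,\tag{14}$$

where we used (13).

*(ii) Decoupling.* For square-integrable functions $f,g$ of a Poisson process, Last and Penrose [10] proved

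$${\rm Cov}(f,g)=\sum_{k\ge1}\frac{(f_k,g_k)}{k!}.$$

Here $f_k(z_1,\dots,z_k)$ is the mean of the $k$-fold difference of $f$ under addition of the points $z_1,\dots,z_k$. The scalar product is taken with the $k$-fold intensity measure. Our points are the neighbours, each specified by its coupling and its history.

Let $f$ depend only on the couplings and the histories up to $v$, and let $g$ depend only on the increments of $\xi$ within $I$. Then $g_k$ vanishes unless all $k$ neighbours flip in $I$. By (14), restricting $f_k$ to this set multiplies its squared norm by at most $q^k$. The Schwarz inequality gives

$$|{\rm Cov}(f,g)|\le\sqrt{q\,{\rm Var}f\;{\rm Var}\,g}\,.\tag{15}$$

We also need a version for rare events. If $\Psi$ depends on the bias up to $v$, with $0\le\Psi\le w(\xi(v))$, and if $0\le g\le1$, then

$$\langle\Psi g\rangle=\langle\Psi\rangle\langle g\rangle+\nu J(v).\tag{16}$$

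To prove this, let $q_z\le q$ be the conditional probability that neighbour $z$ flips in $I$. If it does not flip there, label it a spectator with probability $1/[2(1-q_z)]$. Spectators and non-spectators form independent Poisson processes. Each has half the original intensity of couplings and histories up to $v$.

The function $g$ does not involve the spectators, and they contribute a Lorentzian of half-width $n(v)/2$ to $\xi(v)$. Averaging $\Psi$ over them therefore gives a function

$$f\le\min[1,\,4\epsilon/\pi n(v)]\le BJ(v).$$

Applying (15) to the non-spectators, with $q$ replaced by $2q$, proves (16).

*(iii) One interval.* For $I=[s',t]$ define

$$\Phi_I=w(\xi(t))\,e^{-2\ell(s',t)},$$

$$g_I=\int\frac{d\zeta}{2\epsilon}\,w(\zeta)\exp\Big[-2\int_Iw\big(\zeta+\xi(t')-\xi(t)\big)\,dt'\Big].$$

Thus $\langle\Phi_I\rangle=J(t)C(s',t)$, while $g_I\in[0,1]$ depends only on the increments within $I$.

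Suppose $I$ is short compared with $[0,t]$. Neighbours that do not flip in $I$ shift the bias on $I$ by a constant. This constant is independent of the increments and is Lorentzian with half-width $n(1+\nu)$. The other neighbours contribute to $\xi(t)$ a Lorentzian variable $\xi^a$ of half-width at most $2D(s',t)=\nu n$.

Integrating over the constant gives the integral defining $g_I$, with the density of the constant inserted at $\zeta-\xi^a$. This density equals $1/\pi An$, up to a relative error

$$\nu+O\big(\min[1,(|\zeta|+|\xi^a|)/n]\big),$$

whose average is $\nu$. Hence

$$\langle g_I\rangle=C(s',t)+\nu .\tag{17}$$

Next let $I$ be short compared with $[v,t]$, and let $\Psi$ depend on the bias on $[s,v]$, with $0\le\Psi\le w(\xi(v))$. Take those neighbours of step (i) that do not flip in $I$. Their weight is at least $\tilde D/2-2D(s',t)\ge\tilde D/4$. They shift the bias on $I$ by a constant and affect neither $\Psi$ nor $g_I$. Integrating over that constant, and then using (16) and (17), we obtain

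$$\langle\Psi\Phi_I\rangle\le\frac{8\epsilon}{\pi\tilde D}\langle\Psi g_I\rangle\le\frac{B\epsilon}{\tilde D}\,C(s',t)\,\big[\langle\Psi\rangle+\nu J(v)\big].\tag{18}$$

*(iv) Two intervals.* Let $I'=[v',v]$ and $I=[s',t]$ both be short compared with $[v,t]$. Write $u=u(v,t)$ and $D=D(v,t)$, and suppose $\epsilon e^\Lambda\le u\le e^{-\Lambda}n(t)$. Then

$$\langle\Phi_{I'}\Phi_I\rangle=(1+\nu)\,\langle\Phi_{I'}\rangle\,C(s',t)\,\frac{2\epsilon}{\pi}\,\frac{D}{D^2+b^2u^2}.\tag{19}$$

Indeed, the neighbours that flip in neither interval contribute constants $Z'$ on $I'$ and $Z$ on $I$. The characteristic function of $Z'/n(v)$ and $(Z-Z')/D$ is given by (3), restricted to this class, with

$$Y=k'\,\frac{\eta(v)}{n(v)}+k\,\frac{\eta(t)-\eta(v)}{D}.$$

The excluded neighbours have weight $\nu D$, and $D=\nu n(v)$. Therefore, up to errors $\nu(|k'|+|k|)$,

$$\langle|Y|\rangle=|k'|+|k|,\qquad \langle Y\rangle=k'+ku/D .$$

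By Fourier inversion, the joint density differs uniformly by $\nu$ from a product of two Lorentzians of unit half-width, centred at $b$ and $bu/D$.

Now integrate over $Z'$ and $Z$ as in (iii). Both the tunneling window and the Lorentzian offsets due to the excluded neighbours have width $\nu D$. The density may thus be replaced by its value at the origin, and

$$\langle\Phi_{I'}\Phi_I\rangle=\frac{2\epsilon}{\pi An(v)}\;\frac{2\epsilon D}{\pi(D^2+b^2u^2)}\;\big[\langle g_{I'}g_I\rangle+\nu\big].$$

Equations (15) and (17) turn this into (19).

**5.** We now sum over scales. Call $y=\ln[n(t)/u(s,t)]$ the *depth* of $[s,t]$, and write $C_t(y)=C(s,t)$. This is a nondecreasing function of $y$, with $C_t(0)=C(0,t)$. Put $L_t=\ln[n(t)/\epsilon]$.

For $s<s'<t$ we have the exact identity

$$J(t)\,[C(s',t)-C(s,t)]=2\int_s^{s'}dv\,\langle\Psi_v\Phi_{[s',t]}\rangle ,\tag{20}$$

where $\Psi_v=w(\xi(v))e^{-2\ell(s,v)}$. By (4), $\langle\Psi_v\rangle\,dv=dD(s,v)$. By (5), $4\epsilon/\pi J(t)=\alpha(1+\nu)$.

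*(i) A rough bound.* Take $s$, $s'$, $s''$ at depths $y$, $y+\Lambda$, $y+2\Lambda$. In (20) use $\Phi_{[s',t]}\le\Phi_{[s'',t]}$ and then (18), noting that $J(v)\le\langle\Psi_v\rangle/C_*$. The remaining integral is

$$\int_s^{s'}\frac{dD(s,v)}{D(s,t)-D(s,v)}\le\Lambda+\ln\frac1{C_*},$$

by (12). Thus

$$C_t(y+\Lambda)-C_t(y)\le B\alpha\Lambda\,C_t(y+2\Lambda).$$

For $y\ge L_t+\Lambda$, (13) gives $C_t(y)\ge e^{-2|I|}\ge1-\alpha\nu$. Since $\alpha\Lambda\to0$, the inequality $C_t(y+2\Lambda)\le2C_t(y+\Lambda)$ propagates by induction from large to small $y$. It follows that

$$0\le\ln\frac{C_t(y')}{C_t(y)}\le B\alpha\,(y'-y+\Lambda)\qquad(0\le y\le y'),\tag{21}$$

$$\ln\frac1{C_t(y)}\le B\alpha\,(L_t-y+\Lambda)\qquad(0\le y\le L_t).\tag{22}$$

*(ii) One block of scales.* Define $f_t(y)=\ln[C_t(y)/C_t(0)]$. Let $y\ge\Lambda$ and $y+K\le L_t$. Take $s$, $s_1$, $s'$ at depths $y$, $y+K-\Lambda$, $y+K$, and put $I=[s',t]$.

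In the part $v>s_1$ of (20), replacing $s$ by $s_1$ increases $\Psi_v$. By (20) and (21), this part is at most $B\alpha\Lambda\,J(t)\,C_t(y+K)$.

For $v<s_1$, let $v'$ be the later of $s$ and the time at which $u(v',v)=e^{-\Lambda}u(v,t)$. Put $I'=[v',v]$. Then $\Psi_v\le\Phi_{I'}$. The depths of $[s,v]$ and $I'$ differ by at most $K$, so (21) gives

$$\langle\Phi_{I'}\rangle=[1+O(\alpha K)]\,\langle\Psi_v\rangle .$$

We will evaluate $\langle\Phi_{I'}\Phi_I\rangle$ by (19), and bound $\langle(\Phi_{I'}-\Psi_v)\Phi_I\rangle$ by (18).

It remains to find the quantities $D=D(v,t)$ and $u=u(v,t)$ in (19). By (4), $D$, $\tilde D$ and $u$ are the integrals over $t'\in[v,t]$ of $J(t')$ times $C(v,t')$, $C(s,t')$ and $C(0,t')$ respectively. By (12), times with $u(v,t')<e^{-\Lambda}u$ contribute a fraction $\nu$ of each integral. At all other times, the depths of $[v,t']$ and $[s,t']$ differ by at most $K$, and that of $[v,t']$ lies between $y-\nu$ and $y+K$. Hence (21) gives

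$$D=\tilde D\,[1+O(\alpha K)+\nu],\qquad \ln(D/u)=\phi+O(\alpha K)+\nu .$$

Here $\phi$ is a number between the infimum and the supremum of $f_{t'}(y)$ over $t'\in[s,t]$.

Combining these estimates,

$$\langle\Psi_v\Phi_I\rangle=[1+O(\alpha K)+\nu]\;C_t(y+K)\;\frac{2\epsilon\,\langle\Psi_v\rangle}{\pi\tilde D\,(1+b^2e^{-2\phi})}.$$

By (12), $\int_s^{s_1}dD(s,v)/\tilde D=K+O(\Lambda)$. Substituting in (20) and taking the logarithm, we obtain

$$f_t(y+K)-f_t(y)=\frac{\alpha K}{1+b^2e^{-2\phi}}+O(\alpha\Lambda+\alpha^2K^2),\tag{23}$$

with some $\phi$ in the same range. This is a discrete form of the differential equation in (6).

*(iii) Accumulation of errors.* Fix $t$ with $n(t)\ge\epsilon^{2/3}$. Let $y_j=\Lambda+jK$, up to the last value below $L_t-1$. Let $S_j$ be the set of $t'\le t$ with $n(t')\ge(1-2e^{-y_j})\,n(t)$. On these sets $\alpha$ is constant up to a factor $1+\nu$. The step (23) from $y_j$ to $y_{j+1}$, taken at a time in $S_{j+1}$, involves only times in $S_j$. Put

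$$\rho_j=\sup_{t'\in S_j}\big|f_{t'}(y_j)-F(\alpha y_j)\big| .$$

By (21), $\rho_0\le B\alpha\Lambda$.

The leading term in (23) is at least $\alpha K/A$. Thus both $f_{t'}(y_j)$ and $F(\alpha y_j)$ are at least $\alpha jK/2A$. The derivative of $1/(1+b^2e^{-2\phi})$ is at most $2b^2e^{-2\phi}$. Comparing (23) with (6) therefore gives

$$\rho_{j+1}\le\big(1+B\alpha K\,e^{-\alpha jK/A}\big)\rho_j+B(\alpha\Lambda+\alpha^2K^2).$$

The product of the prefactors is bounded, and there are at most $L/K$ steps. Hence

$$\rho_j\le B\alpha L\,(\Lambda/K+\alpha K)\le B\sqrt\delta\,\alpha L .$$

By (22), the depths beyond the last $y_j$ add only $O(\alpha K)$ to $\ln[1/C(0,t)]$. Moreover $\alpha L_t=\alpha L+o(1)$ and $F(z)\ge z/A$. We conclude that

$$\ln\frac1{C(0,t)}=[1+o(1)]\;F\big(A(1-M)L\big)+o(1).\tag{24}$$

Equation (24) also holds when $n<\epsilon^{2/3}$. Indeed $C(0,t)\ge e^{-2t}$, so by (5) this stage ends at $t=O(\epsilon^{1/3})$, and both sides of (24) are $o(1)$ throughout it.

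Since $F(z)\le z$, the right-hand side of (24) is at most $[2+o(1)]A\delta\sqrt L$. This is strictly stronger than (11). The function $C(0,t)$ is continuous and starts at 1, so (11) cannot fail while $n\le\delta/\sqrt L$. The provisional assumption is thus justified.

*(iv) Integration.* Insert (24) in (5) and put $x=(1-M)L$. For $n\gg\epsilon$, which is equivalent to $t\gg\epsilon\tau_0$,

$$\frac{L^2t}{\tau_{short}}=2\int_0^xx'\,e^{[1+o(1)]F(Ax')+o(1)}\,dx' .$$

We have $1/A\le F'\le1$, and $G(\lambda x)\ge\lambda^2G(x)$ for $\lambda\ge1$. Both error terms can therefore be absorbed into a factor $1+o(1)$ multiplying $x$. This is (8).

Finally, $n$ reaches $\delta/\sqrt L$ only at a time exceeding $\tau_{short}e^{\delta\sqrt L}$. Since $\delta$ may tend to zero as slowly as we like, the whole range (9) is covered.

**6.** For small $T$ the scaling function is $X=\sqrt T-T/3+\dots$, for every shape. Thus (8) contains the square-root law, but that law requires

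$$t\ll\tau_{short}/L^2,\qquad\text{that is,}\qquad 1-M\ll1/L .$$

For example, with $b=0$ and $t=2\tau_{short}/L^2$, Eq. (10) gives $1-M=1/L$, whereas (1) gives $\sqrt2/L$.

For large $T$ we have $X\simeq A^{-1}\ln T$. The relaxation then becomes

$$1-M(t)\simeq\frac{\ln(L^2t/\tau_{short})}{(1+b^2)\,\ln(\Gamma_0/\xi_0)} .\tag{25}$$

At $t=\tau_{short}$, where the rate equation of Ref. [2] has removed a finite fraction of the magnetization, (25) gives only $1-M\simeq2\ln L/AL$. Losing any fixed fraction takes longer than $\tau_{short}L^k$, for every $k$.

The leading slope in (25) depends on the sample shape and on the width of the tunneling window, but not on $\tau_0$. This suggests two experimental tests. Changing the tunneling matrix element with a small transverse field should shift the curve along the $\ln t$ axis without moving the crossover value of $M$. Narrowing the window by isotopic substitution should end the square root at a smaller $1-M$. For Fe$_8$ the parameters in Ref. [7] give $L\approx5$. The scale $1/L$ is then of the order of the reported breakdown point, but $L$ is too small for a quantitative comparison with an asymptotic formula.

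Two limitations should be kept in mind. First, the proof stops at $1-M=o(L^{-1/2})$. We expect (25) to hold whenever $1/L\ll1-M\ll1$, but have not shown this. Second, like (1), Eq. (8) neglects correlations between different molecules. Flipped molecules are correlated at their mean spacing, since each appeared where the field of the others nearly vanished. This may change $\tau_{short}$ and the coefficient of the logarithm by factors of order one. The logarithm itself comes from flips at much larger distances, so we expect it to survive. Establishing this for the fully correlated lattice remains open.
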